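\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
A hypergraph $G$ {\em blocks} a hypergraph $F$ if each edge of $G$ meets each edge of $F$. Aharoni and Howard found, for all $n,r,t$, how large a sub-hypergraph of $[n]^r$ can be if it blocks one with $t$ edges. We give a short, self-contained proof of their theorem. It uses no shifting: the induction looks only at the two largest links of each hypergraph. The one numerical inequality that it needs is read off a determinant of binomial coefficients, with no induction and no cases.
\end{abstract}

\title{Cross-intersecting $r$-partite hypergraphs, without shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
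\maketitle

\section{Blockers in $[n]^r$}

\subsection{Blockers}
Fix $n\ge 2$ and write $[n]=\{1,\ldots,n\}$. We view the edges of the complete $r$-partite hypergraph $[n]^r$ as sequences $e=(e_1,\ldots,e_r)$, so that $e$ and $f$ {\em meet} if $e_p=f_p$ for some $p$. Hypergraphs $F,G\subseteq[n]^r$ are {\em cross-intersecting} if every edge of $F$ meets every edge of $G$. The largest $G$ that is cross-intersecting with a given $F$ is its {\em blocker} $B(F)$. For $0\le t\le n^r$ put
$$b(t)=\max\{|B(F)| : F\subseteq[n]^r,\ |F|=t\}.$$

\subsection{Background: rainbow matchings and the Aharoni--Howard theorem}
Aharoni and Howard \cite{ahrainbow} conjectured that any $k$ sub-hypergraphs of $[n]^r$, each with more than $(k-1)n^{r-1}$ edges, have a {\em rainbow matching}, that is, pairwise disjoint representatives. They proved this for $r\le3$, and Kiselev and Kupavskii \cite{kk} proved it for $k\ge470$. Two hypergraphs fail to have a rainbow matching exactly when they are cross-intersecting, so the case $k=2$ is a statement about $b$.

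The main theorem of \cite{ah}, which is Theorem \ref{main} below, gives every value of $b$. The proof there shifts the hypergraph and then uses induction on $r$. The inductive step rests on a numerical inequality, proved by a second induction, with two cases, from the self-similarity of a certain sequence $N$. Later Brakensiek \cite{brak}, also working with compressions, obtained a recursion for the limit $r\to\infty$ of the same problem, in the language of vertex isoperimetry in tensor powers of cliques.

From \cite{ah} we take the extremal hypergraphs, the statement of the inequality, and the plan of using it in an induction on $r$. There are three simplifications.
\begin{enumerate}
\item Shifting is dispensed with. In its place is the observation that two distinct vertices can be paired with any two distinct vertices so that none is paired with itself.
\item The inequality follows from the fact that a certain determinant is odd. The self-similarity of $N$ plays no part in its proof.
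\item The extremal hypergraphs are defined by comparing two integers. This replaces the ordered tree of Boolean formulas and the recursions for their sizes.
\end{enumerate}
The whole proof consists of Lemmas \ref{construction}, \ref{inequality} and \ref{links} and the few lines after Theorem \ref{main}. We do not discuss the analogous problem for $\binom{[n]}{r}$, which is solved in \cite{ah} by means of the Kruskal--Katona theorem.

\subsection{A sequence defined by binary digits}
Let $s(x)$ be the number of $1$'s in the binary expansion of $x$, and for $k\ge0$ let
$$N(k)=\sum_{0\le x<k}(n-1)^{s(x)}.$$
This strictly increasing sequence goes back to Knuth \cite{knuth}. Let $N^*(t)$ be the least $k\ge0$ for which $t\le N(k)$.

\begin{example}
The values $N(0),\ldots,N(8)$ are
$$0,\ 1,\ n,\ 2n-1,\ n^2,\ n^2+n-1,\ 2n^2-n,\ 3n^2-3n+1,\ n^3.$$
\end{example}

The {\em type} $\tau(e)$ of an edge $e\in[n]^r$ is the $r$-digit binary number whose $p$-th digit from the left is $0$ if $e_p=1$, and $1$ otherwise. For $0\le k\le 2^r$ let
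$$L_k=\{e\in[n]^r:\tau(e)<k\}.$$

\begin{lemma}\label{construction}
$|L_k|=N(k)$, and $L_k$ and $L_{2^r-k}$ are cross-intersecting.
\end{lemma}

\begin{proof}
For each $0\le x<2^r$ there are $(n-1)^{s(x)}$ edges of type $x$, which gives the size. If $e\in L_k$ and $f\in L_{2^r-k}$, then $\tau(e)+\tau(f)<2^r-1$. Hence the two types have a common digit $0$, say the $p$-th, and $e_p=f_p=1$.
\end{proof}

In particular $N(2^r)=n^r$, so $N^*(t)\le2^r$ whenever $t\le n^r$.

\begin{remark}
We check that this is the sequence $N$ of \cite{ah}. There it is defined as the increasing list of the sizes of $\emptyset$, of $[n]^r$, and of the hypergraphs given by the conditions
\begin{equation}\label{formula}
e_1=1\ \ \sigma_1\ \bigl(e_2=1\ \ \sigma_2\ (\cdots\ \sigma_m\ (e_{m+1}=1)\cdots)\bigr),
\end{equation}
where $0\le m<r$ and $\sigma\in\{\wedge,\vee\}^m$. Write $0$ for $\wedge$ and $1$ for $\vee$, and append $10\ldots0$ to $\sigma$ to get an $r$-digit binary number $k$. Each of $1,\ldots,2^r-1$ arises exactly once. Condition \eqref{formula} is then the digit-by-digit test, from the left, for $\tau(e)<k$. So the hypergraphs in the list are precisely $L_0,\ldots,L_{2^r}$.
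\end{remark}

\section{The size of the largest blocker}

\subsection{An inequality from Pascal's triangle}
Recall Lucas's criterion: $\binom mx$ is odd if and only if every power of $2$ in the binary expansion of $x$ also occurs in that of $m$. Indeed, modulo $2$ we have $(1+X)^m\equiv\prod(1+X^{2^p})$, the product running over the powers $2^p$ in the expansion of $m$.

\begin{lemma}\label{inequality}
If $0\le i\le j$ then $N(j)+(n-1)N(i)\le N(j+i)$.
\end{lemma}

\begin{proof}
Let $x,y,z$ range over $\{0,\ldots,i-1\}$. Vandermonde's identity
$$\binom{j+y}{x}=\sum_z\binom{j}{x-z}\binom{y}{z}$$
expresses the matrix $\bigl(\binom{j+y}{x}\bigr)_{x,y}$ as a product of two triangular matrices with $1$'s on the diagonal. Its determinant is therefore $1$, and so some term in the expansion of the determinant is odd. That is, there is a permutation $\pi$ such that $\binom{j+\pi(x)}{x}$ is odd for every $x$. Since $x<i\le j+\pi(x)$, Lucas's criterion gives $s(j+\pi(x))\ge s(x)+1$. Hence
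\[
N(j+i)-N(j)=\sum_x(n-1)^{s(j+\pi(x))}\ge\sum_x(n-1)^{s(x)+1}=(n-1)N(i).\qedhere
\]
\end{proof}

\begin{remark}
The existence of a bijection between such intervals that raises the digit sum is a lemma of Graham \cite{graham}; see also \cite{jt}, and \cite{as} for related inequalities. Its refinement to containment of digits is folklore, and the determinant is classical. Lemma \ref{inequality} is also, up to scaling, the inequality behind the optimality of bold play at red-and-black with winning probability $1/n$ \cite{ds}.
\end{remark}

\subsection{The two largest links}
For $F\subseteq[n]^r$ write $\rho(F)=N^*(|F|)$. For $r\ge1$ and $a\in[n]$, the {\em link} of $F$ at $a$ is
$$F_a=\{e\in[n]^{r-1}:(e,a)\in F\}.$$

\begin{lemma}\label{links}
If $F,G\subseteq[n]^r$ are cross-intersecting, then $\rho(F)+\rho(G)\le2^r$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ the only edge is the empty one, and it does not meet itself. So $|F|+|G|\le1$, and $\rho(F)+\rho(G)\le1$.

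Let $r\ge1$. Choose $a$ with $|F_a|$ largest, and then $a'\ne a$ with $|F_{a'}|$ largest. Put $j=\rho(F_a)$ and $i=\rho(F_{a'})$. Then $i\le j$, and by Lemma \ref{inequality}
$$|F|\le|F_a|+(n-1)|F_{a'}|\le N(j)+(n-1)N(i)\le N(j+i).$$
This says that $\rho(F)\le\rho(F_a)+\rho(F_{a'})$. In the same way there are $c\ne c'$ with $\rho(G)\le\rho(G_c)+\rho(G_{c'})$.

The last inequality is symmetric in $c$ and $c'$. If $a=c$ or $a'=c'$, exchange the names of $c$ and $c'$; in any case we now have $a\ne c$ and $a'\ne c'$. Edges that differ in the last coordinate can only meet in an earlier one, so $F_a,G_c$ are cross-intersecting, and so are $F_{a'},G_{c'}$. By the induction hypothesis,
\[
\rho(F)+\rho(G)\le\bigl(\rho(F_a)+\rho(G_c)\bigr)+\bigl(\rho(F_{a'})+\rho(G_{c'})\bigr)\le2^{r-1}+2^{r-1}.\qedhere
\]
\end{proof}

\begin{theorem}[Aharoni and Howard \cite{ah}]\label{main}
For all $0\le t\le n^r$,
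$$b(t)=N\bigl(2^r-N^*(t)\bigr).$$
\end{theorem}

\begin{proof}
Put $k=N^*(t)$. If $|F|=t$, then Lemma \ref{links} gives $\rho(B(F))\le2^r-k$, that is, $|B(F)|\le N(2^r-k)$. Conversely, by Lemma \ref{construction} we can choose $t$ edges from $L_k$, and their blocker contains the $N(2^r-k)$ edges of $L_{2^r-k}$.
\end{proof}

\subsection{The product of the sizes}
Lemma \ref{links} also gives a quick route to the product bound, and with it the case $k=2$ of the rainbow conjecture. The bound is due to Moon \cite{moon} for $n\ge3$. It is derived in \cite{ah} from the inequality $N(a)N(b)\le N(ab)$, and a spectral proof by Alon is reported there.

\begin{corollary}
If $r\ge1$ and $F,G\subseteq[n]^r$ are cross-intersecting, then $|F||G|\le n^{2(r-1)}$.
\end{corollary}

\begin{proof}
Let $\gamma=\log_2n\ge1$. We first prove, by induction, the well-known estimate $N(k)\le k^\gamma$. It is clear for $k\le1$. For $k\ge2$ write $k=j+i$, where $j$ is a power of $2$ and $1\le i\le j$. Then $s(j+x)=s(x)+1$ for $x<i$, so
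$$N(k)=N(j)+(n-1)N(i)\le j^\gamma+(2i)^\gamma-i^\gamma\le(j+i)^\gamma.$$
The last step holds because $(u+i)^\gamma-u^\gamma$ is non-decreasing for $u\ge0$. By Lemma \ref{links} we have $\rho(F)\rho(G)\le2^{2(r-1)}$, and hence $|F||G|\le(\rho(F)\rho(G))^\gamma\le n^{2(r-1)}$.
\end{proof}

\end{document}
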